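\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of the spreading-vanishing dichotomy in logistic type attraction-repulsion chemotaxis systems with a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns a chemotaxis model in one space dimension with a time and space dependent logistic source and a free boundary. Bao and Shen proved that the species either spreads or dies out in a habitat of at most critical length. We give a short and elementary proof of this dichotomy, for one and for two free boundaries. It rests on two computations: an exponentially weighted mass is monotone in time, and powers of the density are sub- or supersolutions of equations without drift. In particular, away from the fronts, the square root of the density is a supersolution of a local Fisher-KPP equation.
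\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the spreading-vanishing dichotomy for the attraction-repulsion chemotaxis system
\begin{equation}\label{one}
\begin{cases}
u_t=u_{xx}-\chi_1(uv_{1,x})_x+\chi_2(uv_{2,x})_x+u(a(t,x)-b(t,x)u), & 0<x<h(t)\\
0=v_{i,xx}-\lambda_iv_i+\mu_iu\quad (i=1,2), & 0<x<h(t)\\
h'(t)=-\nu u_x(t,h(t))\\
u_x(t,0)=v_{i,x}(t,0)=u(t,h(t))=v_{i,x}(t,h(t))=0\\
h(t_0)=h_0,\quad u(t_0,\cdot)=u_0.
\end{cases}
\end{equation}
Here $u$ is the density of an invading species, $h$ is its front, and $v_1,v_2$ are an attractant and a repellent (see \cite{BS1} for the modeling). The constants satisfy $\nu,\lambda_i>0$ and $\chi_i,\mu_i\ge0$. Subscripts $\inf$ and $\sup$ denote the infimum and supremum over all $(t,x)$. We always assume

\medskip
\noindent{\bf (H0)} {\it The functions $a,b$ are bounded and of class $C^1$, with $a_{\inf}>0$ and $b_{\inf}>0$.}
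\medskip

Put $\alpha_i=\chi_i\mu_i\lambda_i$, $B(t,x)=b(t,x)-\chi_1\mu_1+\chi_2\mu_2$, and
\[
M=\min\Big\{\frac{(\alpha_2-\alpha_1)_++\chi_1\mu_1(\lambda_1-\lambda_2)_+}{\lambda_2},\ \frac{(\alpha_2-\alpha_1)_++\chi_2\mu_2(\lambda_1-\lambda_2)_+}{\lambda_1}\Big\}.
\]
Define $K\ge M$ by the same formula with $|\cdot|$ in place of $(\cdot)_+$. In this notation the hypotheses of \cite{BS2} read
\[
\textbf{(H1)}\ \ B_{\inf}>M,\qquad
\textbf{(H2)}\ \ B_{\inf}>M+\frac{a_{\sup}}{a_{\inf}}\chi_1\mu_1,\qquad
\textbf{(H3)}\ \ B_{\inf}>K,
\]
and its two constants are
\[
M_0=\frac{a_{\sup}}{B_{\inf}-M},\qquad m_0=\frac{a_{\inf}-\chi_1\mu_1M_0}{B_{\sup}}.
\]
The initial data satisfy $h_0>0$ and
\begin{equation}\label{data}
u_0\in C^2([0,h_0]),\quad u_0\ge0,\quad u_0\not\equiv0,\quad u_0'(0)=u_0(h_0)=0.
\end{equation}
The condition $u_0\not\equiv0$ is tacit in \cite{BS2}. It is necessary, since $u_0\equiv 0$ gives $h\equiv h_0$ however large $h_0$ is.

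By a {\it solution} we mean a nonnegative classical solution defined for all $t\ge t_0$. Thus $h$ is $C^1$, $u$ is continuous, $v_i(t,\cdot)$ is $C^2$, and $u_t,u_x,u_{xx}$ are continuous up to the lateral boundary for $t>t_0$. The dichotomy is a statement about such a solution. That there is exactly one under {\bf (H1)} is \cite[Theorem 1.2]{BS2} (we use the numbering of the arXiv version). No result of \cite{BS1,BS2} is used in our proofs. Since $u\ge0$, we have $h'\ge0$, and we write $h_\infty=\lim_{t\to\infty}h(t)$.

For $l>0$, let $U(t,s)$ be the evolution operator of
\begin{equation}\label{linear}
z_t=z_{xx}+a(t,x)z
\end{equation}
on $(0,l)$ with $z_x(t,0)=z(t,l)=0$, acting on continuous functions with the sup norm. Put
\[
\lambda_{\min}(a,l)=\liminf_{t-s\to\infty}\frac{\ln\|U(t,s)\|}{t-s},\qquad
l^*=\sup\{l>0\,|\,\lambda_{\min}(a,l)\le0\}.
\]
This is the critical length of \cite{BS2}, characterized there by $\lambda_{\min}(a,l^*)=0$ and $\lambda_{\min}(a,l)>0$ for $l>l^*$. The subsolution $e^{(a_{\inf}-\pi^2/(4l^2))t}\cos\frac{\pi x}{2l}$ shows that $l^*\le\pi/(2\sqrt{a_{\inf}})$.

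Our main object is the following theorem, which contains \cite[Theorem 1.3]{BS2}.

\begin{thm}[Spreading-vanishing dichotomy]\label{thm1}
Assume {\bf (H1)}. There is $\delta>0$ such that, for all $t_0\in\R$, $h_0>0$ and $u_0$ as in \eqref{data}, the solution of \eqref{one} has exactly one of the following properties.

\smallskip
\noindent (i) (Vanishing) $h_\infty\le l^*$ and $\lim_{t\to\infty}\|u(t,\cdot)\|_\infty=0$.

\smallskip
\noindent (ii) (Spreading) $h_\infty=\infty$ and $\liminf_{t\to\infty}\min_{0\le x\le L}u(t,x)\ge\delta$ for every $L>0$.
\end{thm}

Since $\delta$ does not depend on $L$, the finer description of spreading in \cite[Theorem 1.4]{BS2} follows quickly. Let $H(a,b)$ be the closure of the time translates of $(a,b)$ under locally uniform convergence. A {\it positive entire solution} for $(\tilde a,\tilde b)\in H(a,b)$ is a bounded solution, with $\inf u>0$, of the differential equations for $u,v_1,v_2$ in \eqref{one} with coefficients $\tilde a,\tilde b$, posed for $t\in\R$ and $x>0$ with Neumann conditions at $x=0$.

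\begin{thm}[Persistence and convergence]\label{thm2}
Assume {\bf (H1)}, that $a,b$ have bounded first derivatives, and that $h_\infty=\infty$.

\smallskip
\noindent (i) If {\bf (H2)} holds, then $\liminf_{t\to\infty}\min_{0\le x\le L}u(t,x)\ge m_0>0$ for every $L>0$.

\smallskip
\noindent (ii) If each $(\tilde a,\tilde b)\in H(a,b)$ has exactly one positive entire solution, and $u^*$ is the one for $(a,b)$, then $u(t,x)-u^*(t,x)\to0$ as $t\to\infty$, locally uniformly in $x$.

\smallskip
\noindent (iii) If {\bf (H3)} holds and $a,b$ depend only on $t$, then $u(t,x)-u^*(t)\to0$ as $t\to\infty$, locally uniformly in $x$. Here $u^*(t)=\big(\int_{-\infty}^tb(s)e^{-\int_s^ta}\,ds\big)^{-1}$ is the solution of $y'=y(a-by)$ that is bounded above and away from zero on $\R$.
\end{thm}

The bound on the derivatives makes $H(a,b)$ compact, which is also used in \cite{BS2}. The inequality in (i) is printed there as strict, but equality holds when $\chi_1=\chi_2=0$ and $a,b$ are constant.

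We also consider the problem with two fronts, where $a,b$ satisfy {\bf (H0)} on $\R\times\R$:
\begin{equation}\label{two}
\begin{cases}
u_t=u_{xx}-\chi_1(uv_{1,x})_x+\chi_2(uv_{2,x})_x+u(a-bu), & g(t)<x<h(t)\\
0=v_{i,xx}-\lambda_iv_i+\mu_iu\quad(i=1,2), & g(t)<x<h(t)\\
u=v_{i,x}=0, & x\in\{g(t),h(t)\}\\
g'(t)=-\nu u_x(t,g(t)),\quad h'(t)=-\nu u_x(t,h(t))\\
g(t_0)=g_0<h_0=h(t_0),\quad u(t_0,\cdot)=u_0.
\end{cases}
\end{equation}
Here $u_0\in C^2([g_0,h_0])$ is nonnegative, nontrivial, and zero at both ends. Then $g'\le0$, and we write $g_\infty=\lim_{t\to\infty}g(t)$. Define $\lambda_{\min}(a,l_-,l_+)$ as above, from \eqref{linear} on $(l_-,l_+)$ with Dirichlet conditions, and put
\[
l^{**}=\sup\{l_+-l_-\,|\,\lambda_{\min}(a,l_-,l_+)\le0\}.
\]
The next theorem corresponds to \cite[Theorem 1.5]{BS2}, whose proof is outlined there.

\begin{thm}[Double free boundaries]\label{thm3}
Assume {\bf (H1)}. There is $\delta>0$ such that every solution of \eqref{two} has exactly one of the following properties.

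\smallskip
\noindent (i) $h_\infty-g_\infty\le l^{**}$ and $\lim_{t\to\infty}\|u(t,\cdot)\|_\infty=0$.

\smallskip
\noindent (ii) $h_\infty=-g_\infty=\infty$ and $\liminf_{t\to\infty}\min_{|x|\le L}u(t,x)\ge\delta$ for every $L>0$.

\smallskip
\noindent In case (ii), Theorem \ref{thm2} holds with $\R$ in place of the half line and $[-L,L]$ in place of $[0,L]$.
\end{thm}

Some remarks on earlier work and on the method are in order.

First, the dichotomy without chemotaxis is due to Du and Lin \cite{DL}. Ye and Zhao \cite{YZ} have recently recovered it from a threshold theory for cooperative systems together with the Hopf lemma. With chemotaxis there is no comparison principle. The dichotomy was then obtained in \cite{BS2}, for a related model with constant coefficients in \cite{ZLZ}, and for two species in \cite{BS3}, where the lower bound is also independent of the data.

Second, the proof in \cite{BS2} has three stages. Decay in a bounded habitat comes from the equicontinuity of $h'$, limits along time sequences, and the Hopf lemma. The bound $h_\infty\le l^*$ comes from the perturbation theory of the principal spectrum and the global dynamics of nonautonomous Fisher-KPP equations. Persistence comes from these tools, a further compactness argument, and a study of the time intervals on which $u$ is small. Our proof of the dichotomy needs none of this, and no parabolic regularity estimate. It uses the maximum principle, an explicit Green's function, and the heat kernel. Decay follows from the monotonicity of $\int(u+1/\nu)e^{\sigma x}dx$. The remaining steps use one inequality for $u^p$, with $p=2$, $p=1/2$, and $p$ close to $1$.

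Third, these devices have precedents. The monotone quantity is a weighted form of the classical mass balance for Stefan problems (see, e.g., \cite{DL,GST}). Absorbing a drift by taking a power of a positive solution is the device of Berestycki, Nirenberg and Varadhan \cite[Proposition 5.1]{BNV}. The idea that the signal is small wherever the density is small, so that a local equation gives a lower bound, is due to Bouin, Henderson and Ryzhik \cite{BHR} and, for nonlocal advection, to Hamel and Henderson \cite{HH}; see also \cite{HSZ}. These works are set in the whole space. The argument of \cite{HH}, the closest to ours, relies on a local-in-time Harnack inequality derived from sharp heat kernel bounds for operators with drift. Here the inequality for $u^p$ replaces that input, removes the drift, and is not affected by the moving boundary.

The paper is arranged as follows. Section 2 contains the bounds on the solution and the inequality for $u^p$. Theorem \ref{thm1} is proved in section 3, Theorem \ref{thm2} in section 4, and Theorem \ref{thm3} in section 5.

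\section{Preliminary estimates}

In this section, we put the two problems in a common form and derive the estimates needed later.

Extend a solution of \eqref{one}, together with $a$ and $b$, evenly in $x$. Because of the Neumann conditions at $x=0$, this gives a solution of \eqref{two} with $g=-h$. The extended coefficients need not be $C^1$ at $x=0$, but this plays no role below. {\it We therefore work with a solution of \eqref{two}, under {\bf (H1)}, in all the lemmas of sections 2 and 3.} By a time translation, we take $t_0=0$.

Put $I(t)=(g(t),h(t))$. These intervals increase with $t$. We extend $u(t,\cdot)$ by zero outside $I(t)$, and $*$ denotes convolution in $x$. With $w=\chi_1v_1-\chi_2v_2$, the equation for $u$ is
\begin{equation}\label{u-eq}
u_t=u_{xx}-w_xu_x+cu,\qquad c=a-bu-w_{xx}.
\end{equation}
Positive constants $C,C_1,C_2$ depend only on $\chi_i,\lambda_i,\mu_i$, the bounds on $a$ and $b$, an upper bound for $\|u_0\|_\infty$, and a positive lower bound for $h_0-g_0$. Constants $C_R$ may also depend on $R$.

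\subsection{Bounds on the density and the signals}

Let $\kappa_i=\sqrt{\lambda_i}$, $\kappa=\min\{\kappa_1,\kappa_2\}$, and
\[
k(x)=e^{-\kappa|x|},\qquad N(t,\cdot)=k*u(t,\cdot).
\]

\begin{lem}\label{bounds}
(1) $u\le\max\{\|u_0\|_\infty,M_0\}$ and $\limsup_{t\to\infty}\|u(t,\cdot)\|_\infty\le M_0$.

\noindent (2) $|w_x|\le CN$ and $|c-a|\le C(u+N)$ on $I(t)$.
\end{lem}

\begin{proof}
We have $v_i=\mu_i\cG_iu$, where $\cG_i$ is the inverse of $\lambda_i-\partial_{xx}$ on $I(t)$ with Neumann conditions. Its kernel is
\begin{equation}\label{green}
G_i(x,y)=\frac{\cosh\big(\kappa_i(\min\{x,y\}-g)\big)\cosh\big(\kappa_i(h-\max\{x,y\})\big)}{\kappa_i\sinh\big(\kappa_i(h-g)\big)}.
\end{equation}
Since $\sinh s\le\cosh s\le e^s$ for $s\ge0$, and $h-g\ge h_0-g_0$, we get $|\partial_xG_i|\le\kappa_iG_i\le Ck(x-y)$. Hence $v_i+|v_{i,x}|\le CN$. As $v_{i,xx}=\lambda_iv_i-\mu_iu$, this gives (2).

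For (1), put $\cL=\alpha_2\cG_2-\alpha_1\cG_1$, so that
\begin{equation}\label{c-eq}
c=a+\cL u-Bu.
\end{equation}
The resolvent identity $\cG_2-\cG_1=(\lambda_1-\lambda_2)\cG_1\cG_2$ gives
\[
\cL=(\alpha_2-\alpha_1)\cG_2+\alpha_1(\lambda_1-\lambda_2)\cG_1\cG_2
=(\alpha_2-\alpha_1)\cG_1+\alpha_2(\lambda_1-\lambda_2)\cG_1\cG_2.
\]
The operators $\cG_i$ are positive and $\cG_i1=1/\lambda_i$. Therefore
\begin{equation}\label{L-eq}
\cL f\le M\|f\|_\infty\ \ \text{for } f\ge0,\qquad |\cL f|\le K\|f\|_\infty\ \ \text{for all } f.
\end{equation}
At a positive maximum of $u(t,\cdot)$ we thus have $u_t\le u(a_{\sup}-(B_{\inf}-M)u)$. For $\eps>0$, let
\[
y'=y\big(a_{\sup}+\eps-(B_{\inf}-M)y\big),\qquad y(0)=\|u_0\|_\infty+\eps.
\]
At a first contact of $u$ with $y$ we would have both $u_t\ge y'$ and $u_t<y'$. Hence $u<y$, and (1) follows on letting $\eps\to0$.
\end{proof}

In particular, $u$, $N$, $w_x$ and $c$ are bounded by a constant $C$. The strong maximum principle applied to \eqref{u-eq} then gives $u>0$ on $I(t)$ for $t>0$.

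\subsection{Powers of the density}

The first lemma trades the drift for a zeroth order term.

\begin{lem}\label{power}
For $t>0$, $x\in I(t)$ and $0<p<1$,
\[
(u^p)_t-(u^p)_{xx}\ge p\Big(c-\frac{w_x^2}{4(1-p)}\Big)u^p.
\]
For $p>1$ the reverse inequality holds.
\end{lem}

\begin{proof}
With $\rho=u_x/u$, \eqref{u-eq} gives
\[
(u^p)_t-(u^p)_{xx}=p\big(c-w_x\rho+(1-p)\rho^2\big)u^p.
\]
Now complete the square in $\rho$.
\end{proof}

The second lemma compares $u$ at two times. Let $\Gamma(x)=(4\pi)^{-1/2}e^{-x^2/4}$ and $q=\sqrt u$.

\begin{lem}\label{heat}
Let $t\ge2$.

\noindent (1) $u(t,\cdot)^2\le C\,\Gamma*u(t-1,\cdot)$ on $\R$.

\noindent (2) If $R>0$ and $[x-2R,x+2R]\subset I(t-1)$, then $\int_{x-R}^{x+R}u(t-1,y)\,dy\le C_R\,q(t,x)$.
\end{lem}

\begin{proof}
(1) By Lemma \ref{power} with $p=2$, $u^2$ is a subsolution of $z_t=z_{xx}+Cz$, and it vanishes at the fronts. So it lies below the nonnegative solution on $\R$ that has the same values at time $t-1$. That is, $u(t,\cdot)^2\le e^C\,\Gamma*\big(u(t-1,\cdot)^2\big)$. Now use $u^2\le Cu$.

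(2) By Lemma \ref{power} with $p=1/2$, $q$ is a supersolution of $z_t=z_{xx}-Cz$. Compare it with the Dirichlet solution on $(x-2R,x+2R)$ that starts at time $t-1$ from $\zeta q(t-1,\cdot)$, where $0\le\zeta\le1$ is a cut-off function equal to $1$ on $[x-R,x+R]$. This gives
\[
q(t,x)\ge e^{-C}\int_{-R}^{R}P_R(y)\,q(t-1,x+y)\,dy,
\]
where $P_R$ is the Dirichlet heat kernel of $(-2R,2R)$ at time $1$ with pole at $0$. It is continuous and positive on $[-R,R]$. Now use $u\le Cq$.
\end{proof}

\section{The spreading and vanishing dichotomy}

In this section, we prove Theorem \ref{thm1} by means of four lemmas. The first two concern vanishing and the last two concern spreading.

\begin{lem}\label{decay}
If $h_\infty<\infty$, then $\int_Ju(t,x)\,dx\to0$ as $t\to\infty$ for every bounded interval $J$. If also $g_\infty>-\infty$, then $\|u(t,\cdot)\|_\infty\to0$.
\end{lem}

\begin{proof}
Fix $\sigma>0$ so large that $\sigma^2+\sigma w_x+a-bu\ge1$ everywhere, and put
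\[
F(t)=\int_{I(t)}ue^{\sigma x}dx,\qquad E(t)=F(t)+\frac1\nu\int_{I(t)}e^{\sigma x}dx.
\]
Multiply $u_t=(u_x-uw_x)_x+u(a-bu)$ by $e^{\sigma x}$ and integrate by parts. The only boundary term is $[u_xe^{\sigma x}]_g^h=-\frac1\nu(h'e^{\sigma h}-g'e^{\sigma g})$, and it cancels the derivative of $E-F$. Thus
\[
E'(t)=\int_{I(t)}(\sigma^2+\sigma w_x+a-bu)\,ue^{\sigma x}dx\ge F(t)\ge0.
\]
Since $u$ is bounded and $h_\infty<\infty$, $E$ is bounded. So $E$ has a finite limit and $F$ is integrable on $(1,\infty)$. The function $E-F$ is also nondecreasing and bounded. Hence $F$ has a limit, which must be $0$. This proves the first assertion.

If $g_\infty>-\infty$, take $J=(g_\infty,h_\infty)$. Lemma \ref{heat}(1) gives $\|u(t,\cdot)\|_\infty^2\le C\int_Ju(t-1,x)\,dx\to0$.
\end{proof}

\begin{lem}\label{length}
If $\|u(t,\cdot)\|_\infty\to0$, then $\lambda_{\min}(a,l_-,l_+)\le0$ whenever $g_\infty<l_-<l_+<h_\infty$. If the solution comes from \eqref{one}, then also $\lambda_{\min}(a,l)\le0$ whenever $0<l<h_\infty$.
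\end{lem}

\begin{proof}
Let $J=[l_-,l_+]$ or $J=[0,l]$, respectively. Given $\eps>0$, fix $p\in(0,1)$ with $(1-p)a_{\sup}<\eps$. By Lemma \ref{bounds}(2), $w_x$ and $c-a$ tend to $0$ uniformly. By Lemma \ref{power}, there is then $T>0$ such that $J\subset I(T)$ and
\[
(u^p)_t\ge(u^p)_{xx}+(a-\eps)u^p\qquad\text{for } t\ge T,\ x\in J.
\]
Put $m=\min_Ju(T,\cdot)^p>0$. Then $Z=m^{-1}e^{\eps(t-T)}u^p$ is a positive supersolution of \eqref{linear} on $J$ with $Z(T,\cdot)\ge1$. In the second case, $Z_x(t,0)=0$ as well. By comparison, $|U(t,T)f|\le Z(t,\cdot)$ whenever $\|f\|_\infty\le1$. Since $u$ is bounded, $e^{-\eps(t-T)}\|U(t,T)\|$ is bounded for $t\ge T$. Hence $\lambda_{\min}\le\eps$, and $\eps$ is arbitrary.
\end{proof}

The next lemma is the key to spreading.

\begin{lem}\label{kpp}
There are $R,A>0$, depending on the same quantities as $C$, such that
\begin{equation}\label{kpp-eq}
q_t\ge q_{xx}+q\Big(\frac{a_{\inf}}4-Aq\Big)
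\end{equation}
at every point $(t,x)$ with $t\ge2$ and $[x-2R,x+2R]\subset I(t-1)$.
\end{lem}

\begin{proof}
Lemma \ref{power} gives $q_t-q_{xx}\ge\frac12(c-\frac12w_x^2)q$. By Lemma \ref{bounds}(2), the bound $u\le Cq$, and Young's inequality,
\begin{equation}\label{step1}
c-\tfrac12w_x^2\ge a_{\inf}-C(u+N+N^2)\ge\tfrac34a_{\inf}-Cq-C_1N^2.
\end{equation}
Since $k(x-y)\le k(x)e^{\kappa|y|}$, we have $k*\Gamma\le Ck$. The Cauchy-Schwarz inequality and Lemma \ref{heat}(1) then yield
\[
N(t,\cdot)^2\le C\,k*\big(u(t,\cdot)^2\big)\le C\,k*\Gamma*u(t-1,\cdot)\le C\,k*u(t-1,\cdot).
\]
Split the last convolution at distance $R$ from $x$. Using Lemma \ref{heat}(2) on the inner part and $u\le C$ on the outer part, we obtain
\begin{equation}\label{step2}
N(t,x)^2\le C_R\,q(t,x)+C_2e^{-\kappa R}.
\end{equation}
Fix $R$ with $C_1C_2e^{-\kappa R}\le a_{\inf}/4$ and insert \eqref{step2} into \eqref{step1}.
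\end{proof}

\begin{lem}\label{persist}
There are $d,\delta>0$, depending on the same quantities as $C$, with the following property. If $J=[x_1,x_2]$ and $[x_1-d,x_2+d]\subset(g_\infty,h_\infty)$, then
\[
\liminf_{t\to\infty}\min_{x\in J}u(t,x)\ge\delta.
\]
\end{lem}

\begin{proof}
Put $r=a_{\inf}/8$, $l=\pi/(2\sqrt r)$ and $d=l+2R$. Choose $T\ge2$ with $[x_1-d,x_2+d]\subset I(T-1)$, so that \eqref{kpp-eq} holds on $[T,\infty)\times[x_1-l,x_2+l]$. Let
\[
y'=y(r-Ay),\qquad y(T)=\min_{[x_1-l,x_2+l]}q(T,\cdot)>0.
\]
For $x_0\in J$ and $|x-x_0|\le l$, the function $z=y(t)\cos\big(\sqrt r(x-x_0)\big)$ satisfies
\[
z_t-z_{xx}=z(2r-Ay)\le z\Big(\frac{a_{\inf}}4-Az\Big).
\]
It vanishes for $|x-x_0|=l$ and lies below $q$ at time $T$. By comparison, $q(t,x_0)\ge y(t)$ for all $t\ge T$ and $x_0\in J$. Since $y(t)\to r/A$, we may take $\delta=(r/A)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
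Recall that $g=-h$. If $h_\infty<\infty$, then $\|u(t,\cdot)\|_\infty\to0$ by Lemma \ref{decay}. Lemma \ref{length} then gives $l\le l^*$ for every $l<h_\infty$. So (i) holds.

If $h_\infty=\infty$, there is a time at which $u\le M_0+1$ and $h-g\ge1$, by Lemma \ref{bounds}(1). Taking it as the initial time makes the constant $\delta$ of Lemma \ref{persist} independent of the data. That lemma with $J=[0,L]$ gives (ii).
\end{proof}

\section{Local uniform persistence and convergence}

In this section, we deduce Theorem \ref{thm2}. As in \cite{BS2}, we pass to limits along time sequences. This step uses the standard interior estimates \cite[Chapters IV and VII]{Li} for $z_t=z_{xx}+\beta z_x+\gamma z$: bounds on $z,\beta,\gamma$ give interior $W^{1,2}_p$ bounds for every $p<\infty$, hence H\"older bounds on $z$ and $z_x$, and $z$ is classical if $\beta,\gamma$ are H\"older continuous. We first record a familiar form of the maximum principle.

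\begin{lem}\label{liouville}
Let $z\in C^{1,2}(\R^2)$ be bounded and satisfy $z_t-z_{xx}+\beta z_x\le-\gamma z$, where $|\beta|\le\beta_0$ and $\gamma\ge\gamma_0>0$. Then $z\le0$.
\end{lem}

\begin{proof}
At a maximum point of $z-\eps\sqrt{1+t^2+x^2}$ we have $|z_t|,|z_x|,z_{xx}\le\eps$, and so $z\le\eps(2+\beta_0)/\gamma_0$. This number therefore bounds $z-\eps\sqrt{1+t^2+x^2}$ everywhere. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We again use the even extension. Let $t_n\to\infty$. By the interior estimates applied to \eqref{u-eq}, along a subsequence $(u,a,b)(\cdot+t_n,\cdot)$ converges locally uniformly on $\R^2$ to some $(\tilde u,\tilde a,\tilde b)$, and $\tilde u$ is uniformly H\"older continuous. Theorem \ref{thm1} and Lemma \ref{bounds} give $\delta\le\tilde u\le M_0$.

The kernels \eqref{green} tend to $e^{-\kappa_i|x-y|}/(2\kappa_i)$, together with their $x$-derivatives, and are dominated by $Ck(x-y)$. So the signals converge too, and $\tilde u$ is a positive entire solution for $(\tilde a,\tilde b)$. Formulas \eqref{u-eq}, \eqref{c-eq} and \eqref{L-eq} hold for it, with $\cG_i$ now the inverse of $\lambda_i-\partial_{xx}$ on $\R$. We mark the limiting quantities with tildes. Since $t_n$ is arbitrary, it suffices to bound or identify $\tilde u$.

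(i) We have $\cL\tilde u\ge-\alpha_1\cG_1\tilde u\ge-\chi_1\mu_1M_0$, so $\tilde c\ge B_{\sup}(m_0-\tilde u)$. Lemma \ref{liouville} applies to $z=m_0-\tilde u$ with $\beta=\tilde w_x$ and $\gamma=B_{\sup}\tilde u$. It gives $\tilde u\ge m_0$.

(ii) Along a further subsequence, $u^*(\cdot+t_n,\cdot)$ converges in the same way to a positive entire solution for $(\tilde a,\tilde b)$. By uniqueness, the limit is $\tilde u$.

(iii) Along a further subsequence, $u^*(\cdot+t_n)$ converges to a solution $y$ of $y'=y(\tilde a-\tilde by)$ that is bounded above and away from zero. Put $V=\tilde u/y-1$. Since $\cL1=\chi_2\mu_2-\chi_1\mu_1=\tilde B-\tilde b$, we find
\[
V_t-V_{xx}+\tilde w_xV_x=\tilde u\,(\cL V-\tilde BV).
\]
Let $s=\sup|V|$ and $\theta=K/B_{\inf}<1$. By \eqref{L-eq}, $|\cL V|\le\tilde B\theta s$. So Lemma \ref{liouville} applies to $z=\pm V-\theta s$ with $\gamma=\tilde u\tilde B$. It gives $s\le\theta s$, and hence $\tilde u=y$.
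\end{proof}

\section{The problem with double free boundaries}

In this section, we prove Theorem \ref{thm3}. The only new point is that one front cannot stop while the other escapes to infinity.

\begin{proof}[Proof of Theorem \ref{thm3}]
If $h_\infty-g_\infty<\infty$, then (i) follows from Lemmas \ref{decay} and \ref{length}.

Suppose that $h_\infty-g_\infty=\infty$. As in the proof of Theorem \ref{thm1}, we restart the solution so that $d$ and $\delta$ do not depend on the data. Lemma \ref{persist} applies to some interval $J$ of length $1$, so $\liminf_{t\to\infty}\int_Ju(t,x)\,dx\ge\delta$. Lemma \ref{decay} now forces $h_\infty=\infty$. Applied after the reflection $x\mapsto-x$, it also forces $g_\infty=-\infty$. Lemma \ref{persist} with $J=[-L,L]$ then gives (ii).

Finally, the proof of Theorem \ref{thm2} was carried out on the whole line. It used evenness only to regard $\tilde u$ as a solution on the half line, so it also proves the last assertion.
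\end{proof}

\begin{thebibliography}{99}

\bibitem{BS1} L. Bao and W. Shen, Logistic type attraction-repulsion chemotaxis systems with a free boundary or unbounded boundary. I. Asymptotic dynamics in fixed unbounded domain, {\it Discrete Contin. Dyn. Syst.}, 40, 1107--1130, 2020.

\bibitem{BS2} L. Bao and W. Shen, Logistic type attraction-repulsion chemotaxis systems with a free boundary or unbounded boundary. II. Spreading-vanishing dichotomy in a domain with a free boundary, {\it J. Differential Equations}, 269, 3551--3584, 2020; arXiv:1901.06686.

\bibitem{BS3} L. Bao and W. Shen, Vanishing-spreading dichotomy in a two-species chemotaxis competition system with a free boundary, {\it J. Dynam. Differential Equations}, 35, 2905--2938, 2023.

\bibitem{BNV} H. Berestycki, L. Nirenberg, and S. R. S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, {\it Comm. Pure Appl. Math.}, 47, 47--92, 1994.

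\bibitem{BHR} E. Bouin, C. Henderson, and L. Ryzhik, The Bramson delay in the non-local Fisher-KPP equation, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37, 51--77, 2020; arXiv:1710.03628.

\bibitem{DL} Y. Du and Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, {\it SIAM J. Math. Anal.}, 42, 377--405, 2010.

\bibitem{GST} H. Ghidouche, P. Souplet, and D. Tarzia, Decay of global solutions, stability and blowup for a reaction-diffusion problem with free boundary, {\it Proc. Amer. Math. Soc.}, 129, 781--792, 2001.

\bibitem{HH} F. Hamel and C. Henderson, Propagation in a Fisher-KPP equation with non-local advection, {\it J. Funct. Anal.}, 278, 108426, 2020; arXiv:1709.00923.

\bibitem{HSZ} Z. Hassan, W. Shen, and Y. P. Zhang, The spreading of global solutions of chemotaxis systems with logistic source and consumption on $\mathbb{R}^N$, arXiv:2405.19428.

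\bibitem{Li} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{YZ} H. Ye and X.-Q. Zhao, Global dynamics of nonautonomous parabolic systems with spatiotemporal heterogeneity and anisotropy, arXiv:2611.39798.

\bibitem{ZLZ} W. Zhang, Z. Liu, and L. Zhou, A free boundary problem for an attraction-repulsion chemotaxis system, {\it Bound. Value Probl.}, 2018:191, 2018.

\end{thebibliography}
\end{document}
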